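\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=29mm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\DD}{\mathbb D}
\newcommand{\cD}{\overline{\mathbb D}}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\CC}{\mathbb C}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Int}{int}

\title{Euler Numbers of Levi-Flat Circle Bundles\\
in Surfaces of General Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which oriented circle bundles over closed oriented surfaces
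occur as Levi-flat hypersurfaces in complex surfaces of general type.
The bundle with base of genus $g$ and Euler number $e$ occurs if and only
if $|e|\le 2g-3$. Deroin and Dupont excluded the unit tangent bundle, for
which $|e|=2g-2$, and constructed examples with $|e|/(2g-2)$ arbitrarily
close to $1/5$. We realize every value $|e|\le2g-3$ by a real analytic
hypersurface in a minimal surface. In particular, the supremum of
$|e|/(2g-2)$ is $1$. The surfaces are double covers of a ruled surface,
and their branch curves are built from conformal maps of hyperbolic
triangles.
\end{abstract}

\section{Introduction}

A real hypersurface in a complex surface is \emph{Levi-flat} if it is
foliated by holomorphic curves. All hypersurfaces in this paper are
closed, connected, embedded and of class $C^\infty$. We write $M(g,e)$
for the total space of the oriented circle bundle of Euler number $e$
over a closed oriented surface of genus $g$. The manifolds $M(g,e)$ and
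$M(g,-e)$ are diffeomorphic.

Levi-flat circle bundles are plentiful in ruled surfaces. A
representation of the fundamental group of a curve in
$\mathrm{PSL}_2(\mathbb R)$ defines a flat $\PP$-bundle, and the
invariant circles in the fibers sweep out a Levi-flat hypersurface; see
Diederich and Ohsawa \cite{DO}. For $g\ge2$, all Euler numbers in the
Milnor--Wood range $|e|\le2g-2$ arise in this way.

Deroin and Dupont \cite{DD} studied the topology of Levi-flat
hypersurfaces in surfaces of general type. Using harmonic measures and
Lyapunov exponents, they proved that the unit tangent bundle
$M(g,2g-2)$ does not occur in such a surface. In the other direction,
they produced Levi-flat circle bundles for which $|e|/(2g-2)$ is
arbitrarily close to $1/5$. The gap between these results leaves the
following problem.
\begin{quote}
\textbf{Problem.} Which circle bundles $M(g,e)$ are Levi-flat
hypersurfaces in surfaces of general type? In particular, what is the
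supremum of $|e|/(2g-2)$?
\end{quote}

We give a complete answer.

\begin{theorem}\label{thm:main}
For integers $g\ge0$ and $e$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $M(g,e)$ is diffeomorphic to a Levi-flat hypersurface in a smooth
complex projective surface of general type.
\item $M(g,e)$ is diffeomorphic to a real analytic Levi-flat hypersurface
in a minimal smooth complex projective surface $S$ of general type.
\item $|e|\le 2g-3$.
\end{enumerate}
If $0<|e|\le2g-3$, one can arrange in \textup{(ii)} that
$K_S^2=3|e|+4g-4$ and that the hypersurface bounds a tubular neighborhood
of a smooth curve $C\subset S$ of genus $g$ with $C^2=-|e|$.
\end{theorem}

\begin{corollary}\label{cor:ratios}
The ratios $|e|/(2g-2)$ of Levi-flat circle bundles in surfaces of general
type are exactly the rational numbers in $[0,1)$. Their supremum is $1$.
\end{corollary}

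The implication (i)$\Rightarrow$(iii) follows from the theorem of Deroin
and Dupont and classical foliation theory; we recall it in
Section~\ref{sec:background}. Our contribution is
(iii)$\Rightarrow$(ii).

Like Deroin and Dupont, we obtain Levi-flat hypersurfaces by pulling
back along ramified coverings. Let $\DD$ be the unit disc and $\Gamma$ a
cocompact Fuchsian group. In $(\DD\times\PP)/\Gamma$, the domain
$(\DD\times\cD)/\Gamma$ is a neighborhood of the diagonal with Levi-flat
boundary. Suppose that a branch curve meets this domain in disjoint
graphs over the \emph{second} factor. We deduce from the Schwarz--Pick
lemma that the preimage of the domain in the double cover is a disc
bundle. Each graph increases $2g-2-|e|$ by one, however large it is. It
therefore suffices to find curves of degree six over the base that meet
the domain in a prescribed number of such graphs, possibly only one.

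Section~\ref{sec:covers} proves this criterion, and
Section~\ref{sec:triangles} constructs the graphs. The cases $|e|=2g-3$
and $|e|=2g-4$ are treated in Section~\ref{sec:extremal}, and the other
cases in Section~\ref{sec:remaining}.

\section{The known obstructions and a ruled surface}\label{sec:background}

\subsection{Necessity of the inequality}\label{sec:necessity}

Deroin and Dupont proved that a Levi-flat hypersurface in a surface of
general type carries none of the geometries $\mathbb S^3$,
$\mathbb S^2\times\mathbb R$, $\mathbb R^3$ and $\mathrm{Nil}$, and is not
diffeomorphic to the unit tangent bundle of a closed hyperbolic surface
\cite{DD}. This excludes $g\le1$ and $|e|=2g-2$.

Suppose that $M=M(g,e)$ is Levi-flat in a surface $S$ of general type,
with $g\ge2$ and $e\ne0$. Its foliation is coorientable, so a compact leaf
$E$ has $E^2=0$. Since $K_S$ is big and $E$ is nef, we have
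$K_S\cdot E>0$, and $E$ has genus at least two. In particular there are no
Reeb components, and by Novikov's theorem \cite{Novikov} all leaves are
$\pi_1$-injective. A closed orientable incompressible surface in a circle
bundle with $e\neq0$ is a torus. Hence there are no compact leaves.
By the theorem of Thurston \cite{Thurston} (see also \cite{Levitt}), the
foliation is isotopic to one transverse to the circle fibers. The
Milnor--Wood inequality \cite{Wood} gives $|e|\le2g-2$. This proves
(i)$\Rightarrow$(iii).

\subsection{The ruled surface of a Fuchsian group}\label{sec:ruled}

Let $e\ge1$. We say that a cocompact Fuchsian group
$\Gamma\subset\operatorname{Aut}(\DD)$ has \emph{type $e$} if the orbifold
$\DD/\Gamma$ is a sphere with $e+4$ cone points, all of order two. Its
orbifold Euler characteristic is then $-e/2$.

Let $\Gamma$ act diagonally on $\DD\times\PP$, with coordinates $(z,w)$,
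and put
\[
 P=(\DD\times\PP)/\Gamma,\qquad U=(\DD\times\cD)/\Gamma\subset P.
\]
The surface $P$ is a finite quotient of a geometrically ruled surface, so
it is normal and projective. It has a projection to
$\DD/\Gamma\simeq\PP$ with irreducible fibers.

Write $c^*=1/\bar c$. An involution in $\Gamma$ with fixed point
$c\in\DD$ fixes exactly the points $(c,c)$ and $(c,c^*)$, and its
differential there is $-1$. Thus $P$ has only $A_1$ singularities, and
$\DD\times\PP\to P$ is unramified over the smooth locus. We identify Weil
divisors on $P$ with invariant divisors on $\DD\times\PP$, and rational
functions on $P$ with invariant meromorphic functions.

Let $\Delta$ be the diagonal $w=z$, and let $F$ be a general fiber. A
reduced fiber $F_0$ over a cone point satisfies $2F_0\sim F$. The form
$dz\wedge dw/(w-z)^2$ is invariant, and the normal bundle of the diagonal
in $\DD\times\PP$ is the tangent bundle of $\DD$. Hence
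\begin{equation}\label{eq:numbers}
 K_P\sim-2\Delta,\qquad \Delta^2=-\frac e2,\qquad
 \Delta\cdot F=1,\qquad F^2=0.
\end{equation}
The invariant function
\[
 \varrho(z,w)=\left|\frac{w-z}{1-\bar zw}\right|
\]
vanishes exactly on $\Delta$, and $U$ is the compact set
$\{\varrho\le1\}$.

We shall also use the identity
\begin{equation}\label{eq:mobius}
 \frac{\gamma'(z)}{\gamma w-\gamma z}
 =\frac1{w-z}-\frac{\gamma''(z)}{2\gamma'(z)},
\end{equation}
valid for every M\"obius transformation $\gamma$. Its last term is
independent of $w$. Therefore
\begin{equation}\label{eq:form}
 \left(\frac1{w_1-z}-\frac1{w_2-z}\right)dz
\end{equation}
is unchanged when $\gamma$ is applied simultaneously to $z,w_1,w_2$.

\section{Double covers and neighborhoods of the diagonal}\label{sec:covers}

\begin{definition}
An effective divisor $D$ on $P$ is \emph{graphical} if its preimage in
$\DD\times\PP$ is reduced and smooth at every point of $\DD\times\cD$, and
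each connected component of its intersection with $\DD\times\cD$ has the
form
\[
 \{(\sigma(w),w)\mid w\in\cD\},
\]
where $\sigma$ is a $\DD$-valued holomorphic function on a neighborhood of
$\cD$.
\end{definition}

For example, a general fiber is graphical, with constant functions
$\sigma$.

\begin{lemma}\label{lem:open}
In a linear system on $P$, every member sufficiently close to a graphical
member $D_0$ is graphical.
\end{lemma}
\begin{proof}
By compactness, $D_0$ has finitely many $\Gamma$-orbits of graphs. For one
graph in each orbit, choose a neighborhood
\[
 W=\{|z-\sigma(w)|<\eta,\ |w|<1+\eta\}
\]
whose closure meets $D_0$ only in the reduced curve $z=\sigma(w)$.
If $D$ is close to $D_0$, then $D\cap U$ lies in the union of the images of
these neighborhoods. By Rouch\'e's theorem, $D$ meets each disc
$W\cap\{w=\mathrm{const}\}$ in one simple point. This point depends
holomorphically on $w$.
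\end{proof}

\begin{lemma}\label{lem:schwarz}
Let $\sigma$ be a $\DD$-valued holomorphic function on a neighborhood of
$\cD$. Then the curve $z=\sigma(w)$ is transverse to the diagonal, and the
function $w\mapsto\varrho(\sigma(w),w)$ has nonzero differential at every
point of $\cD$ where it does not vanish.
\end{lemma}
\begin{proof}
The map $\sigma:\DD\to\DD$ has relatively compact image. By the
Schwarz--Pick lemma, its differential has hyperbolic norm
$\|d\sigma_w\|<1$ at every $w\in\DD$. At a fixed point this gives
$\sigma'(w)\ne1$, which is transversality.

For $w\in\DD$ we have $\varrho=\tanh(d/2)$, where $d$ is the hyperbolic
distance from $\sigma(w)$ to $w$. Suppose that $d>0$, and move $w$ at unit
speed directly away from $\sigma(w)$. The derivative of $d$ is at least
$1-\|d\sigma_w\|>0$. For $|w|=1$, the assertion follows from
\[
 1-\varrho^2=\frac{(1-|z|^2)(1-|w|^2)}{|1-\bar zw|^2}.\qedhere
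\]
\end{proof}

\begin{proposition}\label{prop:criterion}
Let $1\le e\le2g-3$, and put $\beta=2g-2-e$. Let $\Gamma$ have type $e$.
Suppose that there is a reduced graphical curve
\begin{equation}\label{eq:class}
 D\sim6\Delta+(3e+\beta)F
\end{equation}
on $P$ that avoids $\Sing P$ and has at most nodes. Then there is a
minimal surface $S$ of general type with $K_S^2=3e+4g-4$, containing a
smooth curve $C$ of genus $g$ with $C^2=-e$, such that a tubular
neighborhood of $C$ has real analytic Levi-flat boundary.
\end{proposition}
\begin{proof}
The integer $3e+\beta$ is even. Choose a rational function $\Psi$ with
divisor $D-6\Delta-(3e+\beta)F$, and let $\nu:Y\to P$ be the normalization
of $P$ in $\CC(P)(\sqrt\Psi)$. Over the smooth locus, $\nu$ is a double
cover branched exactly along $D$.

\smallskip\noindent\emph{Singularities.}
Over a node of $D$, the surface $Y$ has an $A_1$ point. Over a punctured
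neighborhood of a singular point of $P$, the cover is unramified. The
preimage of that point therefore consists of two $A_1$ points or of one
smooth point.

We claim that the second case holds at every singular point $(c,c)$. We
may assume that $c=0$ and that the stabilizer acts by $-1$. Then
$\Psi=u/(w-z)^6$ near the origin, with $u$ an even holomorphic unit. A
square root of $u$ is even, so $\sqrt\Psi=\sqrt u/(w-z)^3$ is an odd
meromorphic function. Thus $\nu$ is locally the quotient map
$\CC^2\to\CC^2/\{\pm1\}$, as claimed. Since $D$ is smooth along $U$, it
follows that $Y$ is smooth along $\nu^{-1}(U)$.

\smallskip\noindent\emph{The canonical class.}
By the ramification formula and \eqref{eq:numbers}, we have
$K_Y\sim_{\mathbb Q}\nu^*L$, where
\[
 L=\Delta+\frac{3e+\beta}{2}F\sim_{\mathbb Q}K_P+\frac12D.
\]
Here $L\cdot\Delta=e+\beta/2>0$ and $L^2=5e/2+\beta>0$. Any irreducible
curve other than $\Delta$ has nonnegative intersection with both $\Delta$
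and $F$, and positive intersection with at least one of them. Hence $L$ is
ample by the Nakai--Moishezon criterion.

The minimal resolution $S\to Y$ is crepant, so $K_S$ is nef and big. Thus
$S$ is minimal of general type, and
\[
 K_S^2=2L^2=5e+2\beta=3e+4g-4.
\]
The resolution is an isomorphism near $\nu^{-1}(U)$.

\smallskip\noindent\emph{The curve.}
Put $C=\nu^{-1}(\Delta)$. By Lemma~\ref{lem:schwarz} and
\eqref{eq:numbers}, the curve $D$ meets $\Delta$ transversely in
$D\cdot\Delta=\beta$ points. Together with the description of $\nu$ over
the points $(c,c)$, this shows that the pullback of $w-z$ is a local
equation of $C$ with nonzero differential. So $C$ is smooth. It is a double
cover of $\Delta\simeq\PP$, branched at the $e+4$ cone points and at the
points of $D\cap\Delta$. Since $e+4+\beta=2g+2$, it is connected of genus
$g$. Moreover, $C^2=2\Delta^2=-e$.

\smallskip\noindent\emph{The hypersurface.}
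The function $\varphi=\varrho^2\circ\nu$ is real analytic near the compact
set $\nu^{-1}(U)=\{\varphi\le1\}$. Near $C$ it is a positive function times
the squared modulus of the local equation of $C$. Hence $C$ is a
Morse--Bott minimum of $\varphi$.

There are no other critical points in $\nu^{-1}(U)$. Indeed, away from
$C$ and the ramification curve, $\nu$ is a local isomorphism and
$d\varrho\ne0$. At a point of the ramification curve outside $C$, the
image of $d\nu$ is the tangent line of $D$, on which $d\varrho$ is nonzero
by Lemma~\ref{lem:schwarz}.

The gradient flow of $\varphi$ now identifies $\nu^{-1}(U)$ with a closed
normal disc bundle of $C$. Its boundary $\{\varphi=1\}$ is a smooth real
analytic hypersurface. Locally this boundary is given by $|w\circ\nu|=1$.
The holomorphic function $w\circ\nu$ is a submersion there, because $w$
restricts to a local coordinate on $D$. Its level curves foliate the
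boundary.
\end{proof}

\section{Conformal maps of hyperbolic triangles}\label{sec:triangles}

\subsection{The tilings and their groups}

For $N\ge7$, consider the tiling of $\DD$ by equilateral triangles with
angles $2\pi/N$, placed so that $0$ is a vertex. Its
orientation-preserving symmetry group $\Lambda_N$ is the $(2,3,N)$
triangle group. This group acts transitively on the vertices, with
stabilizers of order $N$.

\begin{lemma}\label{lem:groups}
Let $e\ge1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For $N=3(e+2)$, the group $\Lambda_N$ has a subgroup of type $e$
acting freely and transitively on the vertices.
\item For $e$ even and $N=3(e/2+2)$, it has a subgroup of type $e$ acting
freely on the vertices, with two orbits.
\item For $N=6(e+1)$, it has a subgroup of type $e$ acting transitively on
the vertices, with stabilizers of order two. The remaining $e+3$ cone
points are images of midpoints of edges.
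\end{enumerate}
\end{lemma}
\begin{proof}
Let $N=3n$ or $N=6n$, and let $Q$ be the union of $n$ consecutive tiles
around a vertex. It is a convex polygon with $n+2$ sides, and its angle sum
$6\pi n/N$ is $2\pi$ or $\pi$, respectively. The half-turns about the
midpoints of its sides belong to $\Lambda_N$. They identify all vertices of
$Q$ in a single cycle. By Poincar\'e's polygon theorem
\cite[\S9.8]{Beardon}, they generate a group with fundamental domain $Q$.
The quotient is a sphere. The $n+2$ midpoints give cone points of order
two, and the vertex has order one or two, respectively.

Taking $n=e+2$ in the first case proves (a), and taking $n=e+1$ in the
second proves (c). For (b), start from the group of type $e/2$ in (a), and
take the double cover of the sphere branched at two cone points. This
orbifold cover has genus zero and $2(e/2+2)=e+4$ cone points.
\end{proof}

\subsection{Mapping a polygon across the unit circle}

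\begin{lemma}\label{lem:star}
Let $T\subset\DD$ be a compact hyperbolic triangle with vertices $0,a,b$
and angle $\pi/N$ at $0$. Let $\Pi$ be the union of its $2N$ images under
the dihedral group generated by the reflections in the sides $0a$ and
$0b$. There is a continuous injective map $s:\Pi\to\CC$, holomorphic on
$\Int\Pi$ and commuting with this group, with the following properties.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $s(\Int\Pi)$ contains $\cD$. In particular, $|s|>1$ on
$\partial\Pi$.
\item The side $ab$ is mapped into the Euclidean circle containing it.
\item The only fixed point of $s$ is $0$, and $|s'(0)|>1$.
\item If $c\in\{a,b\}$ and $T$ has angle $\alpha$ at $c$, then
\[
 s(z)-c^*=O\bigl(|z-c|^{\pi/\alpha-1}\bigr)\qquad(z\to c,\ z\in T).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $V$ be the closed sector of angle $\pi/N$ spanned by $T$. Let $T^*$ be
the image of $T$ under $z\mapsto z^*$, and put
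$T'=\overline{V\setminus T^*}$. This is a bounded circular-arc triangle with
vertices $0,a^*,b^*$. It contains $V\cap\{|w|\le1+\eta\}$ for some
$\eta>0$. The circle containing $ab$ is orthogonal to the unit circle, so
it also contains the side $a^*b^*$.

Let $s:T\to T'$ be the conformal homeomorphism taking $0,a,b$ to
$0,a^*,b^*$. Extend it to $\Pi$ by reflection in the radial sides; the
singularity at $0$ is removable. This gives (1) and (2).

A fixed point of $s$ is a fixed point of $s^{-1}:\DD\to\DD$. This map
fixes $0$ and has relatively compact image, so (3) follows from the
Schwarz lemma.

For (4), note that $T^*$ has angle $\alpha$ at $c^*$, so $T'$ has angle
$\pi-\alpha$ there. Conjugate $s$ by an automorphism of $\DD$ taking $c$ to
$0$, and hence $c^*$ to $\infty$. Then $1/s$ maps a rectilinear corner of
angle $\alpha$ to one of angle $\pi-\alpha$. Open both corners to
half-planes by power maps and apply the reflection principle. This gives
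$1/s(z)=O(|z|^{(\pi-\alpha)/\alpha})$, which is (4).
\end{proof}

Such maps are familiar for the modular group, where
$\tau\mapsto\tau+6/(\pi iE_2(\tau))$ commutes with the group action; see
\cite{SS} for equivariant functions and \cite{Bonk} for the description by
circular-arc triangles. We use cocompact versions, including a
multivalued one.

We shall apply Lemma~\ref{lem:star} to two triangles. For both, the
dihedral group is the stabilizer of $0$ in the full symmetry group of the
tiling. For a vertex $p=\gamma(0)$, with $\gamma$ a symmetry, we may
therefore define
\begin{equation}\label{eq:translates}
 \Pi_p=\gamma\Pi,\qquad s_p=\gamma s\gamma^{-1}:\Pi_p\to\PP,\qquad
 h_p(z)=\frac1{s_p(z)-z}.
\end{equation}
By (3), the function $h_p$ is finite on $\Pi_p\setminus\{p\}$ and has a
simple pole at $p$. By (1), the graph of $s_p$ meets $\DD\times\cD$ in
\begin{equation}\label{eq:discs}
 G_p=\{(s_p^{-1}(w),w)\mid w\in\cD\}\subset\Int\Pi_p\times\cD,
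\end{equation}
and $s_p^{-1}$ is holomorphic near $\cD$.

\section{A six-sheeted curve and the two largest Euler numbers}
\label{sec:extremal}

Let $0aa'$ be a tile, and let $aa'b$ be the tile on the other side of the
edge $aa'$. In this section $T$ is the triangle $0ab$. Its angles at
$0,a,b$ are
\[
 \frac\pi N,\qquad\frac{4\pi}N,\qquad\frac\pi N.
\]
The polygon $\Pi_p$ is a star. It consists of the $N$ tiles at $p$ and the
$N$ tiles adjacent to them across the edges opposite $p$. Its boundary is
a union of edges of the tiling, and $p$ is its only interior vertex.

Each tile lies in exactly six stars. Three are centered at its vertices,
and three at the opposite vertices of the adjacent tiles. For $z$ in the
interior of a tile, put
\begin{equation}\label{eq:f}
 f(z,w)=\prod_p\left(\frac1{w-z}-h_p(z)\right),\qquad
 \Theta(z)=\prod_{p\ne q}\bigl(h_p(z)-h_q(z)\bigr),
\end{equation}
where $p$ and $q$ run over these six centers. The second product has
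thirty factors.

\begin{lemma}\label{lem:extension}
The functions $f$ and $\Theta$ extend meromorphically to $\DD\times\PP$ and
$\DD$, respectively, and $\Theta$ is holomorphic away from the vertices.
The expressions $f\,dz^6$ and $\Theta\,dz^{30}$ are
$\Lambda_N$-invariant. Moreover,
\begin{equation}\label{eq:divf}
 \divv f=Z_0-6\Delta-F_V,
\end{equation}
where $F_V$ is the reduced union of the fibers over the vertices and $Z_0$
is the reduced union of the graphs of the maps $s_p$. In particular,
$\Theta$ is not identically zero.
\end{lemma}
\begin{proof}
Consider two adjacent tiles, and let $r$ be the reflection in their common
edge. If $\Pi_p$ contains both tiles, then $s_p$ is meromorphic across the
open edge. If $\Pi_p$ contains only the first, then $\Pi_{rp}$ contains
only the second. By Lemma~\ref{lem:star}(2) and the reflection principle,
$s_p$ then continues across the edge as $rs_pr=s_{rp}$. The six functions
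$h_p$ on the first tile therefore continue to the six functions on the
second. Their symmetric polynomials are holomorphic on the complement of
the vertices.

Consider a tile at the vertex $0$. One of its six functions is $h_0$, with
a simple pole at $0$. For the other five, $0$ is a boundary vertex of
$\Pi_p$, corresponding to an angle $4\pi/N$ or $\pi/N$ of $T$. Since
$0^*=\infty$, Lemma~\ref{lem:star}(4) gives
\begin{equation}\label{eq:decay}
 h_p(z)=O\bigl(|z|^{N/4-1}\bigr)\qquad(p\ne0).
\end{equation}
The exponent is positive. It follows that $f$ and $\Theta$ extend
meromorphically, and that $f$ has a simple pole along $z=0$. The other
vertices are handled by symmetry. Invariance follows from \eqref{eq:form}
and \eqref{eq:translates}.

Away from the vertices, $f$ is a monic polynomial of degree six in
$1/(w-z)$. This gives \eqref{eq:divf}, apart from the assertion that $Z_0$
is reduced. Near $(p,p)$, only the factor indexed by $p$ has zeros, because
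the other five functions $h_q$ are bounded there. So $f$ vanishes to order
one along the graph of $s_p$ near $(p,p)$, and hence along the irreducible
graph of $s_p$ over $\Int\Pi_p$. Thus $Z_0$ is reduced, and no two of the
six functions on a tile are identical.
\end{proof}

The stars overlap, so the discs $G_p$ might intersect. The next lemma
shows that they do not.

\begin{lemma}\label{lem:discriminant}
The function $\Theta$ has no zeros away from the vertices. Consequently,
$Z_0$ is smooth along $\DD\times\cD$ and meets it in the disjoint union of
the discs $G_p$.
\end{lemma}
\begin{proof}
At the vertex $0$, ten factors of $\Theta$ involve $h_0$, and the other
twenty satisfy the estimate \eqref{eq:decay}. Hence
\[
 \operatorname{ord}_0\Theta\ge-10+20\left(\frac N4-1\right)=5N-30.
\]
On the other hand, the degree formula for a nonzero meromorphic
$30$-differential on the orbifold $\DD/\Lambda_N$ gives
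\[
 \sum_{x\in\DD/\Lambda_N}
 \frac{\operatorname{ord}_x\Theta}{|\operatorname{Stab}(x)|}
 =30\left(1-\frac12-\frac13-\frac1N\right)=\frac{5N-30}{N}.
\]
The orbit of vertices already contributes at least the right-hand side.
All the other terms are nonnegative, so they vanish.

Thus $Z_0$ consists locally of six disjoint graphs over the complement of
the vertices. Over a vertex $p$, its only point in $\DD\times\cD$ is
$(p,p)$, near which it is the graph of $s_p$. This proves smoothness.
A point of $G_p\cap G_q$ with $p\ne q$ would lie over a point of
$\Int\Pi_p\cap\Int\Pi_q$. That point would be a zero of $\Theta$ and not a
vertex, which is impossible.
\end{proof}

\begin{proposition}\label{prop:extremal}
The hypotheses of Proposition~\ref{prop:criterion} can be satisfied
whenever $e\ge1$ and $\beta=2g-2-e$ is $1$ or $2$.
\end{proposition}
\begin{proof}
If $\beta=2$, then $e$ is even. By Lemma~\ref{lem:groups}(a) or (b), there
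is a subgroup $\Gamma\subset\Lambda_N$ of type $e$ acting freely on the
vertices with $\beta$ orbits. On the corresponding surface $P$ we have
$F_V\sim\beta F$. The curve $Z_0$ is graphical by
Lemma~\ref{lem:discriminant}.

Let $t:\DD\to\DD/\Gamma=\PP$ be the quotient map, normalized so that the
cone points $t_1,\dots,t_{e+4}$ are finite. The invariant quadratic
differential
\[
 \omega(z)\,dz^2=\frac{dt^2}{\prod_j(t-t_j)}
\]
is holomorphic on $\DD$. It vanishes to order $e$ over $t=\infty$ and
nowhere else. Thus $f/\omega^3$ is a rational function on $P$, and
\eqref{eq:divf} gives
\[
 Z_0\sim6\Delta+(3e+\beta)F.
\]
This is a Cartier class, since $P$ has only $A_1$ singularities.

The linear system $|Z_0|$ contains $6\Delta$ plus any sum of $3e+\beta$
fibers. Its base locus therefore lies in $Z_0\cap\Delta$. By
Lemma~\ref{lem:star}(3), this set consists of the images of the points
$(p,p)$, where both $P$ and $Z_0$ are smooth. By Bertini's theorem, a
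general member $D$ is smooth and avoids $\Sing P$. Choose such a member
close to $Z_0$. It is graphical by Lemma~\ref{lem:open}.
\end{proof}

\section{A single section and the remaining Euler numbers}
\label{sec:remaining}

For $\beta\ge3$ we use smaller discs, which leave room for additional
fibers in the branch curve.

\begin{proposition}\label{prop:remaining}
The hypotheses of Proposition~\ref{prop:criterion} can be satisfied
whenever $e\ge1$ and $\beta=2g-2-e\ge3$.
\end{proposition}
\begin{proof}
Take $\Gamma\subset\Lambda_N$ as in Lemma~\ref{lem:groups}(c). Let $T$ be a
fundamental triangle of the full symmetry group of the tiling, with angles
$\pi/N,\pi/2,\pi/3$. The polygons $\Pi_p$ are now the cells of the dual
tiling, and the reflections in their sides are symmetries.

By Lemma~\ref{lem:star}(2) and the reflection principle, the maps $s_p$
glue to an equivariant meromorphic function $s$ on $\DD$. The singularities
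at the corners are removable by Lemma~\ref{lem:star}(4). The graph $A$ of
$s$ meets $\DD\times\cD$ in the disjoint discs $G_p$. The function
$h=1/(s-z)$ has simple poles at the vertices and no other poles. Midpoints
of edges lie on the boundaries of the cells, so $|s|>1$ at these points.

\smallskip\noindent\emph{A second section.}
Normalize the quotient map $t:\DD\to\PP$ so that the vertices lie over
$\infty$ and another cone point lies over $0$. Let $F_\infty$ and $F_0$ be
the reduced fibers over these two points, and let $F'$ be the sum of the
reduced fibers over the other $e+2$ cone points. With $\tau=t'/t$, we have
\[
 \divv t=2F_0-2F_\infty,\qquad \divv\tau=F'-F_0-F_\infty.
\]
Choose $\kappa\ne0$ so that $h_1=h+\kappa\tau$ is holomorphic at $z=0$, and
put
\[
 x=\frac1{w-z}-h(z),\qquad x_1=\frac1{w-z}-h_1(z).
\]
Both $x\,dz$ and $x_1\,dz$ are $\Gamma$-invariant. Hence $h_1$ is
holomorphic at every vertex, and its poles are the simple poles over
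$t=0$. If $A'$ denotes the graph of $z+1/h_1(z)$, then
\[
 \divv x=A-\Delta-F_\infty,\qquad \divv x_1=A'-\Delta-F_0.
\]
The curves $A$ and $A'$ meet only over the zeros of $\tau$. These are
midpoints of edges, so
\begin{equation}\label{eq:disjoint}
 A\cap A'\cap U=\varnothing.
\end{equation}

All zeros and poles of $t$ on $\DD$ are double, so $t$ has a meromorphic
square root. The function $u=x/(x_1\sqrt t)$ has divisor $A-A'$, and $u^2$
is invariant. The invariant function $x/\tau$ has divisor
$A-\Delta+F_0-F'$. Consequently,
\begin{equation}\label{eq:sixA}
 6A\sim6A'\sim6\Delta+(3e+3)F.
\end{equation}
The base locus of $|6A|$ lies in $A\cap A'\cap\Delta$, which is empty by
\eqref{eq:disjoint}.

\smallskip\noindent\emph{Separating the six sheets.}
Consider the members $Z_\varepsilon=\divv(u^6-\varepsilon)+6A'$, which tend
to $6A$ as $\varepsilon\to0$. By \eqref{eq:disjoint}, the function $u$ is
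holomorphic near $G_0$ and has a simple zero along $A$. Since $A$ is a
graph over $w$ there, the pair $(u,w)$ identifies a neighborhood
$W\subset\Int\Pi_0\times\PP$ of $G_0$ with a bidisc
$\{|u|<\eta,\ |w|<1+\eta\}$.

For small $\varepsilon\ne0$, compactness shows that $Z_\varepsilon\cap U$
lies in the image of $W$. In $W$, the curve $Z_\varepsilon$ consists of the
six disjoint graphs on which $u$ is a sixth root of $\varepsilon$. Thus
$Z_\varepsilon$ is graphical, and $Z_\varepsilon\cap U$ is disjoint from
$F_0$. By Bertini's theorem and Lemma~\ref{lem:open}, a general nearby
member $Z\in|6A|$ has the same two properties, is smooth, and avoids
$\Sing P$.

\smallskip\noindent\emph{Adding fibers.}
Choose $\beta-3$ distinct general fibers close to $F_0$. They avoid
$\Sing P$, are transverse to $Z$, and do not meet $Z\cap U$. Let $D$ be the
sum of $Z$ and these fibers. Then $D$ is graphical and has at most nodes.
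By \eqref{eq:sixA}, it lies in the class \eqref{eq:class}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication (ii)$\Rightarrow$(i) is immediate, and
(i)$\Rightarrow$(iii) was proved in Section~\ref{sec:necessity}.

Assume (iii), so that $g\ge2$. If $e=0$, take curves $C_1,C_2$ of genera
$g$ and $2$, and a real analytic simple closed curve $\ell\subset C_2$.
Then $C_1\times\ell\subset C_1\times C_2$ is the required hypersurface.

Otherwise we may assume $e\ge1$. Propositions~\ref{prop:extremal} and
\ref{prop:remaining} cover all values $\beta=2g-2-e\ge1$.
Proposition~\ref{prop:criterion} then gives the surface $S$ and the curve
$C$. The boundary of a tubular neighborhood of $C$ is diffeomorphic to
$M(g,e)$.
\end{proof}

\section{The extremal family and the set of ratios}

For $g\ge2$ and $e=2g-3$, the construction uses the tiling with $N=6g-3$
triangles at each vertex. The group $\Gamma$ is generated by the half-turns
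about the midpoints of the sides of a $(2g+1)$-gon, and the branch curve
meets $U$ in a single disc. The resulting surface and hypersurface satisfy
\[
 K_S^2=10g-13,\qquad \frac{|e|}{2g-2}=1-\frac1{2g-2}.
\]
The first member comes from a pentagon made of three equilateral triangles
with angles $2\pi/9$. It gives a Levi-flat copy of $M(2,1)$ in a minimal
surface with $K_S^2=7$, and its ratio is already $1/2$.

\begin{proof}[Proof of Corollary~\ref{cor:ratios}]
By Theorem~\ref{thm:main}, every ratio lies in $[0,1)$. Given integers
$0\le a<b$, take $g=b+1$ and $e=2a$. Then $e\le2g-4$, so $M(g,e)$ occurs,
and $e/(2g-2)=a/b$.
\end{proof}

\end{document}
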